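\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\epsilon}
\def\ZZ{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\NN{\mathcal{N}}
\def\ff{\mathbf{f}}
\def\hh{\mathbf{h}}
\def\kk{\mathbf{k}}
\def\ii{\mathrm{i}}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Buckled rings and exponentially many\\ stable vortex crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $N$ identical point vortices on the hyperbolic plane have at least $e^{cN}$ non-congruent stable states of rigid rotation, all with the same angular velocity. These states are local minima of the augmented Hamiltonian, have no symmetry, and are separated by energy barriers that do not shrink as $N$ grows. Each consists of a dense ring, just past its zigzag bifurcation, which a sparse ring divides into independently buckling arcs.
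\end{abstract}

\section*{Introduction}

This paper turns the bifurcation by which a vortex ring loses stability into a means of counting stable vortex crystals.

The question is in how many ways $N$ identical point vortices can rotate stably as a rigid body. It goes back to Kelvin's discussion of Mayer's floating magnets \cite{Kelvin}; see \cite{crystals} for the history. On the plane the regular polygon is stable only for $N\leqslant7$ \cite{Thomson,KY}, and for larger $N$ our knowledge comes mostly from computation, beginning with the catalogue of Campbell and Ziff \cite{CZ}. The number of stable states is expected to grow exponentially. This was observed for Coulomb charges on the sphere by Erber and Hockney \cite{EH}, and for the logarithmic energy in \cite{CGS,AFR}; Stillinger \cite{Stillinger} gave a general physical argument. To our knowledge no exponential lower bound has been proved for identical vortices on the plane, the sphere or the hyperbolic plane. The difficulty is that nothing pins the vortices. The surface is homogeneous and the interaction is harmonic, so whatever traps the system must be built by the vortices themselves.

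We prove such a bound on the hyperbolic plane, with its standard Hamiltonian \cite{Kimura,MN}. Rings on this surface were studied in \cite{Boatto,HK,MT}. Our starting point is the work of Montaldi and Tokieda \cite{MT}. They showed, for a Hamiltonian with background vorticity, that negative curvature can stabilize a ring of any size, and that a ring with an even number of vortices loses stability to a zigzag through a supercritical pitchfork. For the standard Hamiltonian they left the stability analysis open.

A pitchfork offers one binary choice: either the even vortices move outward or the odd ones do. We want to make this choice \emph{independently in many places}. To that end we put a small proportion of the vortices on a second ring, inside the first. Each inner vortex suppresses the zigzag near itself. The outer ring therefore falls into arcs, and each arc can buckle either way.

The Ginzburg--Landau description of the zigzag transition is familiar from ion chains \cite{FDCM,GP}. Coding equilibria of a chain by sequences of symbols is familiar for models in which the wells are supplied in advance \cite{RS,AA}. To obtain exact equilibria we minimize under constraints and show that the constraints are not active, in the manner of \cite{KS,Mather}. Most of the work lies in doing this uniformly in $N$.

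Section 1 sets up coordinates and the energy. Section 2 analyses a single long ring at its threshold; the few numerical inequalities needed there can be checked by hand. The main result is Theorem \ref{thm:main}, stated and proved in section 3. Section 4 says what remains open: in particular, we do not treat the plane or the sphere, and we do not exclude that one of our stable states is a continuum of relative equilibria.

\section{Two rings on the hyperbolic plane}

In \ref{sec:ham} we recall the Hamiltonian and say what is being counted. In \ref{sec:coord} we unroll the disc onto a half-plane, where rings become periodic rows, and in \ref{sec:energy} we write the energy in these coordinates.

\subsection{Stable states}\label{sec:ham}

For $N$ identical vortices $z_1,\dots,z_N$ in the Poincar\'e disc, put
\[
H=-\sum_{i<j}\log\left|\frac{z_i-z_j}{1-z_i\bar z_j}\right|,\qquad
J=\sum_j\frac{1+|z_j|^2}{1-|z_j|^2},\qquad F=H+\omega J .
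\]
Up to normalization, $H$ is Kimura's Hamiltonian \cite{Kimura} (the one in \cite[section 4.2]{MT}) and $J$ is the momentum of rotations about the origin. The values of the curvature and of the common vorticity affect only the unit of time. The augmented Hamiltonian $F$ is conserved, and its critical points are the relative equilibria rotating about the origin with angular velocity $\omega$, in suitable units.

By a \emph{stable state} we mean a nonempty compact connected set $S$ of configurations such that $F$ is constant on $S$ and strictly larger on the rest of some neighbourhood of $S$. The points of $S$ are relative equilibria. They are spectrally stable, since the Hessian of $F$ is semidefinite there. The set $S$ is Lyapunov stable, since $F$ is conserved.

Two configurations are \emph{congruent} if they differ by a relabelling and an element of $\mathsf O(2)$. A rotating relative equilibrium determines its centre, so other isometries need not be considered.

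\subsection{Coordinates}\label{sec:coord}

For any $\Lambda>0$ write $z=\exp(2\pi\ii(x+\ii y)/\Lambda)$ with $y>0$. The vortex $z$ contributes $\coth(2\pi y/\Lambda)$ to $J$. The pair $z,z'$ contributes $\sum_{m\in\ZZ}g(x-x'+m\Lambda,y,y')$ to $H$, where
\begin{equation}\label{eq:g}
g(x,y,y')=\frac12\log\frac{x^2+(y+y')^2}{x^2+(y-y')^2}
=\operatorname{artanh}\frac{2yy'}{x^2+y^2+y'^2}
\end{equation}
is Green's function of the half-plane.

The function $4t\coth2t-1-t^2\coth^2t$ is positive at $3.7$ and negative at $3.75$. Fix a root $t_0$ between them, and put
\[
y_0=t_0/\pi,\qquad P=t_0\coth 2t_0-\tfrac12\in(3.2,\,3.251),\qquad \nu=Py_0,\qquad \ff=(-y_0,1).
\]
We shall see that a row of unit spacing begins to buckle at height $y_0$.

Let $N=n+M$ with $n$ even. The \emph{outer ring} is described by an $n$-periodic sequence $v_j=(p_j,w_j)$. Let $x(\cdot)$ be the function with $x(0)=0$ and slope $1+p_j$ on $[j,j+1]$. The outer vortices are at
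\[
(x_j,y_j)=(x(j),\,y_0+w_j),\qquad\text{and}\qquad \Lambda=x(n).
\]
The \emph{inner ring} consists of the points $(X_a,Y_a)$, where $X_a=x(s_a)$, the real numbers $s_a$ increase, $s_{a+M}=s_a+n$ and $Y_{a+M}=Y_a$. We identify $(s_a)$ with $(s_a+n)$. The data $(v_j,s_a,Y_a)$ are coordinates on an open set of pairs (configuration modulo rotations, $\Lambda$).

Throughout we write
\[
q_j=\tfrac12(w_j+w_{j+1}),\qquad r_j=(p_j,q_j),\qquad e_j=|r_j|^2+w_j^4,\qquad \|v\|=\max_j|v_j|.
\]
The local amplitude of the zigzag is $(-1)^jw_j$; it changes by $\pm2q_j$ from one site to the next. Sums over $j$ or $a$ with no range indicated run over one period, and every modification of a sequence is understood to be repeated periodically.

\subsection{Energy}\label{sec:energy}

Write $\omega=2\pi\nu\theta/n$, where $\theta$ will be close to 1. To fix the redundant variable $\Lambda$ we use
\begin{equation}\label{eq:Ftilde}
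\widetilde F=F+\frac{\theta}{4Pn}\Bigl(P\Lambda-\frac{2\pi\nu J}{\Lambda}\Bigr)^2
=H+\frac{\theta}{4Pn}\Bigl(P\Lambda+\frac{2\pi\nu J}{\Lambda}\Bigr)^2 .
\end{equation}
For each configuration there is just one critical value of $\Lambda$, and there $\widetilde F=F$. Define
\begin{gather*}
E(v)=\sum_j\Bigl[\sum_{m\geqslant1}g(x_{j+m}-x_j,y_j,y_{j+m})+P(1+p_j)+\frac{\nu}{y_j}\Bigr]-\text{(value at $v=0$)},\\
\C_a=\sum_{j\in\ZZ}g(x_j-X_a,y_j,Y_a),\qquad \C=\sum_a\C_a,\qquad
\A=\sum_a\sum_{b>a}g(X_b-X_a,Y_a,Y_b),\\
U=P\Lambda+\sum_j\frac\nu{y_j}+\sum_a\frac\nu{Y_a},\qquad \tau=\frac{\theta U}{2Pn}-1,
\end{gather*}
where $b$ runs over all integers greater than $a$, and finally
\begin{equation}\label{eq:calE}
\E=E+\C+\A+\sum_a\frac{\nu}{Y_a}+\frac{Pn}{\theta}\,\tau^2 .
\end{equation}
Suppose that the heights stay bounded and $\Lambda\asymp N$. The interaction of a vortex with its own translates is then $O(N^{-2})$, and so is $\frac{2\pi}\Lambda\coth\frac{2\pi y}\Lambda-\frac1y$. Since $\theta U^2/4Pn=U+Pn(\tau^2-1)/\theta$, we get, uniformly,
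\begin{equation}\label{eq:approx}
\widetilde F=\E+\text{const}+O(1/N).
\end{equation}

When $U$ changes by $\Delta U$, the last term of (\ref{eq:calE}) changes by $\tau\Delta U+\theta(\Delta U)^2/4Pn$. We also record that
\begin{equation}\label{eq:U}
U=2Pn+\sum_j\Bigl(-\frac P{y_0}\,\ff\cdot r_j+\frac P{y_0^2}\,w_j^2+O(|w_j|^3)\Bigr)+\sum_a\frac\nu{Y_a}.
\end{equation}

\section{A long ring at its threshold}

This section concerns $E$ alone. We evaluate it on uniform zigzags in \ref{sec:zigzag}, find its Hessian in \ref{sec:hess}, and combine the two into a normal form in \ref{sec:normal}. The positive constants $c,C$ do not depend on $n$.

\subsection{Uniform zigzag}\label{sec:zigzag}

Let $p_j=p$ and $w_j=q+(-1)^j\phi$, and put $t=\pi(y_0+q)/(1+p)$, $s=\pi\phi/(1+p)$. Sum over odd and even $m$ with the product formulae for $\cosh$ and $\sinh$. Up to a constant,
\[
\frac En=\frac12\log\frac{\cosh t}{\cosh s}+\frac14\log\frac{\sinh^2t-\sinh^2s}{t^2-s^2}+P(1+p)+\frac{Pt_0t}{(1+p)(t^2-s^2)} .
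\]
Minimizing over $p$ at fixed $t,s$ gives $A_0(t)+A_1(t)s^2+A_2(t)s^4+O(s^6)$, with
\begin{align*}
A_0&=\frac12\log\frac{\sinh2t}{2t}+2P\sqrt{t_0}\,t^{-1/2},\\
A_1&=-\frac14\coth^2t+\frac1{4t^2}+P\sqrt{t_0}\,t^{-5/2},\\
A_2&=\frac1{24}-\frac1{12\sinh^2t}-\frac1{8\sinh^4t}+\frac1{8t^4}+\frac34P\sqrt{t_0}\,t^{-9/2}.
\end{align*}
The definitions of $P$ and $t_0$ say that $A_0'(t_0)=0$ and $A_1(t_0)=0$. By the first equation $v=0$ is a critical point of $E$ among constant sequences, hence by translation invariance among all sequences. By the second, the zigzag mode is neutral. Using $\sinh t_0>20$ we find, at $t_0$,
\begin{equation}\label{eq:numbers}
\begin{gathered}
A_0''=\frac{1+3P}{2t_0^2}-\frac2{\sinh^22t_0}\in(0.37,\,0.4),\\
A_1'=\frac{\cosh t_0}{2\sinh^3t_0}-\frac{1+5P}{2t_0^3}\in(-0.171,\,-0.15),\qquad A_2>0.054 .
\end{gathered}
\end{equation}

\subsection{Hessian}\label{sec:hess}

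\begin{lemma}\label{lem:hess}
The quadratic part of $E$ is $\frac12\langle r,Br\rangle$, where $(Br)_j=\sum_{m\in\ZZ}B_mr_{j-m}$ is a symmetric convolution operator with $B\geqslant c$. The kernels of $B$ and $B^{-1}$ are $O(1/(1+m^2))$.
\end{lemma}

\begin{proof}
Put $\xi_j=x_j-j$ and $d=2y_0\in(2.35,2.39)$. A pair of sites at distance $m$ contributes
\[
\frac12\operatorname{Re}\frac{(\xi'-\xi+\ii(w'-w))^2}{m^2}-\frac12\operatorname{Re}\frac{(\xi'-\xi+\ii(w'+w))^2}{(m+\ii d)^2}
\]
to the quadratic part. For $0\leqslant k\leqslant2\pi$ let
\[
T_\pm(k)=\sum_{l\geqslant0}\bigl[\beta(2\pi l+k)\pm\beta(2\pi l+2\pi-k)\bigr],\qquad\text{where }\ \beta(k)=\pi ke^{-dk}.
\]
We have $\sum_{m\ne0}(1-\cos km)/m^2=\frac12k(2\pi-k)$, and Poisson summation gives $\sum_{m\in\ZZ}e^{-\ii km}(m+\ii d)^{-2}=-T_+(k)-T_-(k)$. So on the Fourier mode $k\neq0$ the Hessian in $(\xi,w)$ has off-diagonal entries $\pm\ii T_-$ and diagonal entries
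\[
D_1=\tfrac12k(2\pi-k)+T_+(0)-T_+(k),\qquad D_2=\tfrac12(\pi-k)^2+T_+(\pi)-T_+(k).
\]
Here the additive constant in $D_2$ is determined by $D_2(\pi)=0$, the neutrality of the zigzag.

In the variables $(p,q)$ the diagonal entries become $D_1/(4\sin^2\frac k2)$ and $D_2/\cos^2\frac k2$, and the off-diagonal entry becomes, up to sign, $T_-/\sin k$. By continuity these formulae also cover $k=0$. All three functions are smooth on $[0,2\pi]$ and invariant under $k\mapsto2\pi-k$. Their Fourier coefficients are therefore $O(m^{-2})$. The same holds for the inverse matrix, once we have shown uniform positivity for $0<k<\pi$.

On $[\pi/2,\infty)$ the functions $\beta,-\beta',\beta''$ are positive and decreasing. At $\pi/2$ they are less than $0.13$, $0.21$, $0.32$ respectively. For each of them, the values at $3\pi/2,5\pi/2,\dots$ add up to less than $0.002$.

Let $k\leqslant\pi/2$. Then $T_+(k)-T_+(0)\leqslant\beta(k)+0.01k^2$ and $0\leqslant T_-\leqslant\beta(k)$. Since $1-e^{-x}\geqslant xe^{-x/2}$, $\pi d>7.4$ and $e^{dk/2}<6.6$,
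\[
D_1\geqslant\pi k(1-e^{-dk})-0.51k^2\geqslant4k^2e^{-dk/2}.
\]
Hence $T_-^2/D_1\leqslant\frac14(\pi e^{-3dk/4})^2\leqslant\frac14(\pi-k)^2$, the last step by convexity of the exponential. As $\beta\leqslant\pi/ed<0.5$ and $T_+(\pi)\geqslant T_+(0)$, we have $D_2\geqslant\frac12(\pi-k)^2-0.53$. Thus $D_2-T_-^2/D_1\geqslant\pi^2/16-0.53>0$.

Let $\kappa=\pi-k\leqslant\pi/2$. Then $T_+(k)-T_+(\pi)\leqslant0.33\kappa^2$, $|T_-|\leqslant0.44\kappa$ and $D_1>3$. Thus $D_2-T_-^2/D_1\geqslant0.1\kappa^2$. These bounds give uniform positivity in $(p,q)$.
\end{proof}

We write $B_*=\sum_mB_m$ and $\chi=\ff\cdot B_*^{-1}\ff$.

\subsection{Normal form}\label{sec:normal}

Consider monomials $\Pi$ in the variables $p_i,q_i$, of \emph{weight} 2, and $w_i$, of weight 1. The indices that occur are the \emph{sites} of $\Pi$, and $\Pi_j$ is the translate of $\Pi$ by $j$. We claim that, for some $\varrho>0$ and small $\|v\|$,
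\begin{equation}\label{eq:expansion}
E=\sum_j\sum_\Pi c_\Pi\Pi_j,\qquad
\sum_{\diam\Pi\geqslant m}|c_\Pi|\varrho^{\deg\Pi}\leqslant\frac C{1+m}\quad(m\geqslant0),
\end{equation}
where \emph{every $\Pi$ has weight at least} 4.

Indeed, a pair at distance $m$ contributes $g(m(1+\bar p),y_0+w,y_0+w')$, where $\bar p$ is the average of the $p_i$ between the two sites. This function of $(\bar p,w,w')$ is analytic and $O(m^{-2})$ on a fixed polydisc, so Cauchy's estimates apply. The linear terms cancel and Lemma \ref{lem:hess} handles the quadratic ones. The only other terms of weight below 4 are cubic in $w,w'$, and by (\ref{eq:g}) their coefficients are $O(m^{-4})$. They are brought to the required form by
\begin{equation}\label{eq:alternate}
w_{j+m}=(-1)^mw_j+2\sum_{i=j}^{j+m-1}\pm q_i
\end{equation}
and by $\sum_jw_j^3=\sum_jq_j(w_j^2-w_jw_{j+1}+w_{j+1}^2)$.

If $\|v\|\leqslant\delta_0\leqslant\varrho/2$, the inequality of arithmetic and geometric means gives
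\begin{equation}\label{eq:AMGM}
|\Pi|\leqslant C\delta_0^{\max(\deg\Pi-4,\,0)}\sum_{i\text{ a site of }\Pi}e_i .
\end{equation}
In particular, powers of $\deg\Pi$ do no harm in sums over $\Pi$, and we shall not display them.

Given a small $\eps>0$, call $v$ \emph{tame} if $|w_j|\leqslant C\eps$ and $|r_j|\leqslant C\eps^2$ for all $j$. The constant here may be increased finitely many times in the course of the proof.

\begin{lemma}\label{lem:normal}
There are $\delta_0>0$, $\gamma>0$ and $\hh\in\mathbb R^2$ such that, with
\[
E_0(v)=\tfrac12\langle r+\hh w^2,\,B(r+\hh w^2)\rangle+\gamma\sum_jw_j^4,
\]
the following hold.
\begin{enumerate}
\item[(a)] If $\|v\|\leqslant\delta_0$, then $E(v)\geqslant c\sum_je_j$.
\item[(b)] If two tame sequences agree outside an interval of length $\ell$, their values of $E-E_0$ differ by $O(\ell\eps^5|\log\eps|)$.
\item[(c)] $\nu':=\nu-\pi\chi>0$ and $\zeta:=-\ff\cdot\hh>1/y_0$.
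\end{enumerate}
\end{lemma}

\begin{proof}
The non-quadratic monomials of weight 4 are of type $rww$ or $wwww$. To \emph{collapse} one, replace each $w_i$ by $(-1)^{i-j}w_j$, where $j$ is the site of its first factor. Collapsing all of them in (\ref{eq:expansion}) gives an expression
\[
\sum_j\bigl[(B_*\hh\cdot r_j)\,w_j^2+(\gamma+\tfrac12\hh\cdot B_*\hh)\,w_j^4\bigr],
\]
and this defines $\hh$ and $\gamma$. Collapsing in $E_0$ gives the same expression. So $E-E_0$ consists of monomials of weight at least 5 and of differences between a monomial and its collapse, with coefficients bounded as in (\ref{eq:expansion}).

On uniform zigzags the terms of weight 4 in $E/n$ are therefore $\frac12(r+\hh\phi^2)\cdot B_*(r+\hh\phi^2)+\gamma\phi^4$. Their minimum at fixed $\ff\cdot r$ and $\phi$ is $(\ff\cdot r-\zeta\phi^2)^2/2\chi+\gamma\phi^4$. To leading weight $t-t_0=\pi\ff\cdot r$ and $s=\pi\phi$, so comparison with section \ref{sec:zigzag} gives
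\[
\chi=\frac1{\pi^2A_0''},\qquad \zeta=-\frac{\pi A_1'}{A_0''},\qquad \gamma=\pi^4\Bigl(A_2-\frac{A_1'^{\,2}}{2A_0''}\Bigr).
\]
By (\ref{eq:numbers}), $A_1'^{\,2}/2A_0''<0.04$, so $\gamma>0$. Also $\zeta>0.375\pi>\pi/t_0$ and $\pi^2\chi<2.8<Pt_0=\pi\nu$, which is (c).

By (\ref{eq:alternate}) and (\ref{eq:AMGM}), collapsing all translates of $\Pi$ changes their sum by at most $C\min(1,\delta_0\diam\Pi)\sum_je_j$. A monomial of weight at least 5 has a factor to spare, which is at most $\delta_0$. Hence $|E-E_0|\leqslant C\delta_0|\log\delta_0|\sum_je_j$. Since $E_0\geqslant c\sum_je_j$, (a) holds for small $\delta_0$.

For tame sequences, a collapse changes $\Pi$ by $O(\eps^4\min(1,\eps\diam\Pi))$, and monomials of higher weight are $O(\eps^5)$. Only $O(\ell)$ translates of each are affected in (b), which follows.
\end{proof}

The inequality $\gamma>0$ says that the pitchfork is supercritical. The two inequalities in (c) will ensure that the inner ring does not fall onto the outer one, and that it suppresses the zigzag while an increase of $\omega$ promotes it.

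\section{Stable states beyond the threshold}

In \ref{sec:theorem} we state the main theorem and reduce it to Proposition \ref{prop:trap}, which says that certain constraints are not active. The rest of the section proves that proposition. We estimate the coupling between the rings in \ref{sec:coupling} and show in \ref{sec:apriori} that the outer ring is tame. Its shape is determined in \ref{sec:outer}, and that of the inner ring in \ref{sec:inner}.

\subsection{Patterns}\label{sec:theorem}

\begin{theorem}\label{thm:main}
There are constants $c_0,b_0>0$ and an open interval $\Omega\subset(0,\infty)$ with the following property. For every sufficiently large $N$ and every $\omega$ with $N\omega\in\Omega$, the system of $N$ identical vortices on the hyperbolic plane has at least $e^{c_0N}$ stable states with angular velocity $\omega$, such that:
\begin{enumerate}
\item[(a)] no path that starts in one of them, $S$, and satisfies $F\leqslant F(S)+b_0$ contains a configuration congruent to a point of another; in particular they are pairwise non-congruent;
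\item[(b)] none of their configurations has a nontrivial symmetry.
\end{enumerate}
\end{theorem}

Since trajectories conserve $F$, part (a) keeps perturbed states apart for all time. Part (b) may be compared with the asymmetric planar equilibria found numerically in \cite{AV}.

\paragraph{Parameters}
Fix a large $L_0$. Given $N$, choose $M$ within 1 of $N/(L_0+1)$ so that $n=N-M$ is even. Define $L,Y,\eps,\eta$ by
\[
L=\frac nM,\qquad \frac{2Y^3}{L^2}=\frac{3\nu'}{\pi^2},\qquad \eps=Y^{-1/2},\qquad \eta=|\log\eps|^{-2},
\]
so that $Y=\eps^{-2}$ and $L\asymp\eps^{-3}$, and let
\[
1+\eta\eps^2\leqslant\theta\leqslant1+2\eta\eps^2 .
\]
As $N\to\infty$ we have $L\to L_0$. So $\eps$ has a positive limit, and the range of $N\omega=2\pi\nu\theta(1+1/L)$ contains a fixed interval $\Omega$.

We choose first a small $\delta_1\leqslant1/10$, then $L_0$ large, then $N$ large. Constants $c$, $C$ and $O(\cdot)$ below are independent of these choices and of $\theta$ and $\sigma$.

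\paragraph{Constraints}
Call $[s_a,s_{a+1}]$ the $a$th \emph{cell}, and put
\[
u_a=\Bigl(\frac{Y_a}Y-1,\ \frac{s_{a+1}-s_a}L-1\Bigr),\qquad Q=[-\delta_1,\delta_1]^2 .
\]
A \emph{pattern} is an $M$-periodic sequence $\sigma_a=\pm1$. Let $\K_\sigma$ be the compact set of data such that $\|v\|\leqslant\delta_0$ and, for each $a$,
\begin{itemize}
\item $u_a\in Q$;
\item $\sigma_a(-1)^jw_j\geqslant0$ for some integer $j$ within distance 1 of the midpoint of the $a$th cell.
\end{itemize}
We choose one such $j$ in each cell and call it the \emph{marked site}.

\begin{proposition}\label{prop:trap}
At every point of $\K_\sigma$ where $\E\leqslant\min_{\K_\sigma}\E+\eps^{10}$, we have $\|v\|\leqslant C\eps$ and, for each $a$, $|u_a|\leqslant\delta_1/2$ and $\sigma_a(-1)^jw_j>0$ throughout the middle half of the $a$th cell. In particular the point is interior to $\K_\sigma$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
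By (\ref{eq:approx}), for large $N$ the proposition applies wherever $\widetilde F\leqslant\min_{\K_\sigma}\widetilde F+\eps^{10}/2$. Let $\Sigma$ be the compact set of configurations underlying the minimizers of $\widetilde F$ on $\K_\sigma$. These minimizers are interior, so $\Lambda$ has its critical value and $\widetilde F=F$. A configuration near $\Sigma$, equipped with its own critical $\Lambda$, lies in $\K_\sigma$. Hence $F$ is constant on $\Sigma$ and larger on the rest of a neighbourhood. Being a compact real-analytic set, $\Sigma$ has finitely many components. Each is a stable state; choose one, $S_\sigma$.

Take a path starting in $S_\sigma$ along which $F\leqslant F(S_\sigma)+\eps^{10}/2$, and equip it with the critical $\Lambda$. It cannot reach the boundary of $\K_\sigma$, so the proposition holds all along it. From any configuration on the path we can read off the pattern. The inner vortices are the $M$ nearest to the origin, and in the middle of the $a$th cell $(-1)^j(y_j-y_{j+1})$ has the sign $\sigma_a$. Thus the congruence class of the configuration determines $\sigma$ up to a global sign and the dihedral group of order $2M$.

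A nontrivial symmetry of the configuration would give a nontrivial dihedral element preserving $\sigma$ up to sign. At most $4M\cdot2^{M/2+1}$ patterns admit one. The remaining patterns fall into at least $2^M/8M\geqslant e^{c_0N}$ classes, and we take one $S_\sigma$ from each.
\end{proof}

For the rest of the section we fix a point as in Proposition \ref{prop:trap}. Apart from the first comparison in Lemma \ref{lem:tame}, every competitor we use changes $U$ by an amount bounded independently of $N$. The last term of (\ref{eq:calE}) then changes by $\tau\Delta U+O(\eps^{10})$, where $\tau$ always denotes the value at the fixed point.

\subsection{Coupling between the rings}\label{sec:coupling}

Put
\[
f_a(x)=\frac{2Y_a}{x^2+Y_a^2},\qquad \Phi_j=\sum_{a\in\ZZ}f_a(j-s_a).
\]
Then $c\eps^4\leqslant\Phi_j\leqslant C\eps^2$, the sum of $\Phi_j$ over a cell is $O(1)$, and $|\Phi_{j+1}-\Phi_j|\leqslant C\eps^2\Phi_j$. Moreover $\Phi_j\geqslant c\eps^2$ within distance $Y$ of any $s_a$, whereas $\Phi_j\leqslant C\eps^4$ on the middle half of any cell.

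\begin{lemma}\label{lem:coupling}
Keep the $s_a,Y_a$ fixed, with $u_a\in Q$, and let $\Delta$ denote the change between two sequences of norm at most $\delta_0$.
\begin{enumerate}
\item[(a)] $|\Delta(\C+\A)|\leqslant C\sum_j\Phi_j(|\Delta r_j|+\eps^2|\Delta w_j|)$.
\item[(b)] If both are tame and they agree outside an interval of length $3L$, then $\Delta(\C+\A)=\sum_j\Phi_j\,\ff\cdot\Delta r_j+O(\eps^4)$.
\item[(c)] If $v$ is tame, then $\C_a=2\pi y_0+\sum_{j\in\ZZ}f_a(j-s_a)\,\ff\cdot r_j+O(\eps^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=\eps^2$ for tame sequences and $\kappa=1$ in general. We show that
\begin{equation}\label{eq:dC}
\dd\C_a=\sum_{j\in\ZZ}f_a(j-s_a)\bigl[(\ff+O(\kappa))\cdot\dd r_j+O(\kappa\eps^2)\,\dd w_j\bigr].
\end{equation}
We have $|f_a^{(k)}|\leqslant Cf_a/(|x|+Y)^k$. By (\ref{eq:g}), the difference $R=g(x,y,Y_a)-yf_a(x)$ satisfies $|R|+|\partial_yR|+(|x|+Y)|\partial_xR|\leqslant C\eps^4f_a$. Also $x_j-X_a=(j-s_a)(1+O(\|p\|))$.

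The coefficient of $\dd w_j$ is $\lambda_j(1+O(\eps^4))$, where $\lambda_j=f_a(x_j-X_a)$. Now
\[
\sum\lambda_j\,\dd w_j=\sum\tfrac12(\lambda_j+\lambda_{j+1})\,\dd q_j-\sum\tfrac14(\lambda_{j-1}-2\lambda_j+\lambda_{j+1})\,\dd w_j,
\]
and the second difference is $O((\eps^4+\eps^2\|p\|)\lambda_j)$. This agrees with (\ref{eq:dC}).

For $j\geqslant s_a$ the coefficient of $\dd p_j$ is
\[
\sum_{i>j}\partial_xg(x_i-X_a,y_i,Y_a)=\sum_{i>j}(y_0+w_i)f_a'(i-s_a)+O(\kappa f_a(j-s_a)).
\]
Summation by parts replaces $w_i$ by $q_i=O(\kappa)$, with error $O(\eps^2f_a(j-s_a))$. Comparison with an integral then gives $(-y_0+O(\kappa))f_a(j-s_a)$. The case $j+1\leqslant s_a$ is symmetric, and for $j<s_a<j+1$ the coefficient is a convex combination of the two expressions. This proves (\ref{eq:dC}).

Finally, $\partial\A/\partial p_j=O(Y^2/L^3)=O(\eps^5)$, and $\C_a=2\pi y_0+O(\eps^4)$ at $v=0$ by Poisson summation. Integrating along segments gives (a), (b) and (c).
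\end{proof}

\subsection{A priori bounds}\label{sec:apriori}

\begin{lemma}\label{lem:tame}
We have $|\tau|\leqslant C\eta\eps^2$, and $v$ is tame.
\end{lemma}

\begin{proof}
Compare with the point $v=0$, $u=0$, where $\tau=O(\eta\eps^2)$. At $v=0$, for any admissible inner ring, $\C+\A+\sum\nu/Y_a=2\pi y_0M+O(M\eps^2)$. By Lemmas \ref{lem:coupling}(a) and \ref{lem:normal}(a), and since $\sum\Phi_j^2\leqslant CM\eps^2$, passing from $0$ to $v$ changes $\C+\A$ by at most $E(v)+CM\eps^2$. So $n\tau^2\leqslant Cn\eta^2\eps^4+CM\eps^2$. As $M\eps^2\asymp n\eps^5$, the first assertion follows.

\emph{Bounds on average.} Let $\ell_0=\lceil1/\eps\rceil$ and let $K$ be a large integer. Let $\NN$ be the maximum of $\sum_Ie_j$ over intervals $I$ of length $K\ell_0$, and put $\NN'=\NN+K\eps^3$. Take a maximizing $I$. Each of the two adjacent intervals of the same length contains a subinterval of length $3\ell_0$ on which $\sum e_j\leqslant C\NN/K$. Let $\psi$ be the cutoff that equals 1 on $I$ and falls linearly to 0 across the middle thirds of these subintervals. Put $v'=(1-\psi)v$ and $v''=\psi v$. Then $v'$ satisfies the constraints, and $e_j(v')+e_j(v'')\leqslant C(e_j+\eps^4)$.

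Expand $E(v)-E(v')-E(v'')$ by (\ref{eq:expansion}) and use (\ref{eq:AMGM}). Monomials of diameter at most $\ell_0/2$ cancel unless they lie in one of the two subintervals, so they contribute $O(\NN'/K)$. The longer ones cancel unless they have a site in or next to the support of $\psi$, so they contribute $O(\NN'/\ell_0)$. By Lemma \ref{lem:normal}(a), $E(v'')\geqslant c\NN$. By Lemma \ref{lem:coupling}(a), (\ref{eq:U}) and Cauchy--Schwarz, the other terms of $\E$ differ at $v$ and $v'$ by at most $C\eps^2(K\ell_0\NN')^{1/2}$. Comparison of $v$ with $v'$ therefore gives
\[
c\NN\leqslant C(1/K+\eps)\NN'+C(K\eps^3\NN')^{1/2}.
\]
Fixing $K$ large, we get $\NN\leqslant C\eps^3$. So on every interval of length $\ell_0$ we have $\sum|r_j|\leqslant C\eps$ and $\min|w_j|\leqslant C\eps$. By (\ref{eq:alternate}), $\|v\|\leqslant C\eps$.

\emph{Pointwise bounds.} Differentiate (\ref{eq:expansion}), treating $r$ and $w$ as independent. The bounds just obtained give $\partial E/\partial r_i=(Br)_i+O(\eps^2)$, and they show that the sum of $|\partial E/\partial w_i|$ over an interval of length $\ell_0$ is $O(\eps^2)$.

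Fix $j$. The derivative of $\E$ with respect to $p_j$ is the first component of $(Br)_j$, up to $O(\eps^2)$. Next consider the variation $\dot w_i=(-1)^i(1-|i-j|/\ell_0)$, supported either on $j<i\leqslant j+\ell_0$ or on $j-\ell_0\leqslant i\leqslant j$, whichever avoids the marked sites. It has $|\dot q_j|\geqslant1/4$, while the other $\dot q_i$ are $O(\eps)$. By Lemma \ref{lem:coupling}(a) and (\ref{eq:U}), the derivative of $\E$ along it is $\dot q_j$ times the second component of $(Br)_j$, up to $O(\eps^2)$.

Both variations can be followed for a time $\pm\eps^6$ without leaving $\K_\sigma$ or spoiling these estimates. Since $\E$ cannot fall by more than $\eps^{10}$, we get $|(Br)_j|\leqslant C\eps^2$. The kernel of $B^{-1}$ is summable, so $|r_j|\leqslant C\eps^2$.
\end{proof}

\subsection{The outer ring}\label{sec:outer}

Write $x^\pm=\max(\pm x,0)$, and put
\[
\alpha=\frac{P}{2\gamma y_0}\Bigl(\zeta-\frac1{y_0}\Bigr)>0,\qquad
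\mu_j=\alpha\tau-\frac{\zeta}{2\gamma}\Phi_j,\qquad
\kk_j=\Bigl(\Phi_j-\frac{P\tau}{y_0}\Bigr)B_*^{-1}\ff .
\]
The number $\mu_j$ is the local bifurcation parameter. As $\eta$ is small, $\mu_j<0$ within distance $Y$ of each $s_a$. Let $\ell=\lceil\eps^{-5/4}\rceil$, and call an interval of integers a \emph{window} if its length is between $\ell$ and $10\ell$.

\begin{lemma}\label{lem:outer}
We have $\|v\|\leqslant C\sqrt\eta\,\eps$, and $\sigma_a(-1)^jw_j>0$ on the middle half of the $a$th cell. The mean of $|\ff\cdot r_j+\chi\Phi_j|$ over any window is $O(\eta\eps^2)$.
\end{lemma}

The proof uses a local energy and two operations on tame sequences. The $s_a,Y_a$ stay fixed, and all sequences agree with $v$ outside an interval of length $3L$.

\paragraph{Local energy}
On a window $I$ the quantities $\Phi_j,\mu_j,\kk_j$ vary by $O(\eps^{11/4})$. Let $\Phi,\mu,\kk$ be their values at one site of $I$. Put $\rho_j=r_j+\hh w_j^2+\kk$ and
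\[
\D_I=\frac12\sum_{i,j\in I}\rho_i\cdot B_{i-j}\rho_j+\gamma\sum_{j\in I}\bigl[(w_j^2-\mu)^2-(\mu^-)^2\bigr].
\]
By Lemma \ref{lem:hess},
\begin{equation}\label{eq:Dlower}
\D_I\geqslant c\sum_{j\in I}\bigl(|\rho_j|^2+(w_j^2-\mu^+)^2\bigr).
\end{equation}
For two tame sequences that agree outside $I$,
\begin{equation}\label{eq:local}
\Delta\E=\Delta\D_I+O(\eps^{7/2}).
\end{equation}
Indeed, by Lemmas \ref{lem:normal}(b) and \ref{lem:coupling}(b) and by (\ref{eq:U}), $\Delta\E$ is within $O(\eps^{7/2})$ of the change in
\[
E_0+\sum_j\Bigl[\Bigl(\Phi-\frac{P\tau}{y_0}\Bigr)\ff\cdot r_j+\frac{P\tau}{y_0^2}w_j^2\Bigr]
=\tfrac12\langle\rho,B\rho\rangle+\gamma\sum_j(w_j^2-\mu)^2+\text{const}.
\]
The terms of this expression that involve a site outside $I$ change by $O(\eps^4\log\ell)$ in total.

\paragraph{Filling}
Let $\phi_*$ be one of $\pm\sqrt{\mu^+}$, and suppose that $|(-1)^jw_j-\phi_*|\leqslant\delta\eps$ at both ends of $I$, where $\delta\leqslant C$. Let $\phi_j$ equal $(-1)^jw_j$ at the ends, pass linearly to $\phi_*$ in $\lceil1/\eps\rceil$ steps from each end, and equal $\phi_*$ in between. To \emph{fill} $I$ is to replace $v_j$, at the interior sites, by
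\[
(0,(-1)^j\phi_j)-\hh\phi_j^2-\kk .
\]
The result is tame. It has $w_j^2=\phi_j^2+O(\eps^3)$ and, except next to the ends, $|\rho_j|\leqslant C(|\phi_{j+1}-\phi_j|+\eps^3)$. Since $(\phi_j^2-\mu)^2-(\mu^-)^2\leqslant C\eps^2(\phi_j-\phi_*)^2$, after filling we have
\begin{equation}\label{eq:fill}
\D_I\leqslant C(\delta^2\eps^3+\eps^{7/2}).
\end{equation}

\paragraph{Flipping}
A \emph{node} is a site where $w_j=O(\eps^2)$. Let $i<k$ be nodes with $k-i\leqslant2L$. To \emph{flip} $[i,k]$ is to replace $(v_i,\dots,v_k)$ by $(v_{i+1},\dots,v_k,v_i)$. The result is tame, and on $[i,k]$ each $w_j$ has become $-w_j+O(\eps^2)$.

A flip changes $\E$ by $O(\eps^4|\log\eps|)$. For, in (\ref{eq:expansion}), the values of the translates of $\Pi$ are merely permuted, with $O(\min(1+\diam\Pi,L))$ exceptions, each of size $O(\eps^4)$. The value of $U$ is unchanged. Finally $\C+\A$ changes by $O(\eps^4)$, by Lemma \ref{lem:coupling}(b) and summation by parts, because the total variation of $\Phi_j$ over a cell is $O(\eps^2)$. The same count of exceptions shows that a flip changes any $\D_I$ by $O(\eps^4|\log\eps|)$.

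\begin{proof}[Proof of Lemma \ref{lem:outer}]
Fill a window $I$ that contains no marked site, with $\delta=C$. The result lies in $\K_\sigma$, so $\D_I(v)\leqslant C\eps^3$ by (\ref{eq:local}) and (\ref{eq:fill}). By (\ref{eq:Dlower}), $(w_j^2-\mu^+)^2\leqslant C\eps^{17/4}$ somewhere in $I$. Hence every interval of length $3\ell$ contains a \emph{good} site, meaning one where
\[
\Bigl||w_j|-\sqrt{\mu_j^+}\Bigr|\leqslant C\eps^{17/16}.
\]

Now let $j$ be any site, lying in the $a$th cell. Let $I=[i,k]$ be a window around $j$ whose ends are good and at distance between $\ell$ and $4\ell$ from $j$. We build a competitor in four steps.
\begin{enumerate}
\item Choose windows with good ends around $s_a-Y/2$ and $s_{a+1}+Y/2$. They are disjoint from $I$, and on them $\mu<0$. Fill them, with $\phi_*=0$ and $\delta=C\eps^{1/16}$. This raises $\E$ by at most $C\eps^{25/8}$, and creates nodes $j_-$ and $j_+$.
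\item If $(-1)^iw_i$ and $(-1)^kw_k$ have opposite signs, there is a node in $(i,k]$. Flip the interval from this node to $j_+$.
\item The amplitudes at the two ends of $I$ are now within $C\eps^{17/16}$ of the same $\phi_*$. Fill $I$. This lowers $\E$ by at least $\D_I(v)-C\eps^{25/8}$.
\item The only constraint that may now fail is the sign at the marked site of the $a$th cell. If it fails, flip $[j_-,j_+]$. If it still fails, the marked site is a node, and we set $w=0$ there at a cost $O(\eps^4)$.
\end{enumerate}
The competitor lies in $\K_\sigma$. Therefore
\begin{equation}\label{eq:small}
\D_I(v)\leqslant C\eps^{25/8}.
\end{equation}

From one site to the next, $w^2$ changes by $O(\eps^3)$. So if $|w_j^2-\mu^+|=\delta\eps^2$, then (\ref{eq:Dlower}) gives $\D_I(v)\geqslant c\delta^3\eps^3$. Thus for every $j$
\begin{equation}\label{eq:amplitude}
w_j^2=\mu_j^++O(\eps^{2+1/24}).
\end{equation}
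Also, by (\ref{eq:Dlower}) and (\ref{eq:small}), the mean of $|\rho_j|$ over $I$ is $O(\eps^{17/8})$. Taking the product with $\ff$, we obtain
\begin{equation}\label{eq:strain}
\ff\cdot r_j=-\chi(\Phi_j-P\tau/y_0)+\zeta\mu_j^+
\end{equation}
up to an error whose absolute value has mean $O(\eps^{2+1/24})$ on every window. Since $\mu_j^+\leqslant\alpha\tau^+\leqslant C\eta\eps^2$, the first and last assertions of the lemma follow.

It remains to bound $\tau$ from below. We have $\mu_j^+=\alpha\tau^++O(\Phi_j)$, and the mean of $\Phi_j$ over a period is $O(\eps^3)$. Substituting (\ref{eq:amplitude}) and (\ref{eq:strain}) into (\ref{eq:U}), and the result into the definition of $\tau$, gives
\[
\theta-1=\Bigl(1+\frac{\chi P}{2y_0^2}\Bigr)\tau+\frac{\alpha}{2y_0}\Bigl(\zeta-\frac1{y_0}\Bigr)\tau^++O(\eps^{2+1/24}).
\]
Both coefficients are positive and $\theta-1\geqslant\eta\eps^2$, so $\tau\geqslant c\eta\eps^2$. On the middle half of a cell $\Phi_j=O(\eps^4)$, so there $|w_j|\geqslant c\sqrt\eta\,\eps$ by (\ref{eq:amplitude}). As $(-1)^jw_j$ moves in steps $O(\eps^2)$, it keeps the sign that it has at the marked site.
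\end{proof}

\subsection{The inner ring}\label{sec:inner}

The next lemma completes the proof of Proposition \ref{prop:trap}.

\begin{lemma}
We have $|u_a|\leqslant\delta_1/2$ for every $a$.
\end{lemma}

\begin{proof}
Define $W(u)$ by
\[
\eps^2W=\sum_a\frac{\nu'}{Y_a}+\sum_a\sum_{b>a}\frac{2Y_aY_b}{(s_b-s_a)^2}.
\]
By the relation between $Y$ and $L$, the function $W$ does not depend on $\eps$. Put $\delta=\eta^{1/4}$. We describe two moves of size $|\Delta u|\asymp\delta$, each of which preserves the constraints on $v$ and satisfies
\begin{equation}\label{eq:move}
\Delta\E=\eps^2\bigl(\dd W\cdot\Delta u+O(\delta^2)\bigr).
\end{equation}
Regard $\eps^{-2}\A$ as a function of the $Y_a/Y$ and of the $(X_{a+1}-X_a)/L=(s_{a+1}-s_a)/L+O(\eps^2)$. By (\ref{eq:g}) its first derivatives are those of the double sum in $W$, up to $O(\eps^2)$, and its second derivatives are bounded. Each move changes at most two of these variables. So $\A$ accounts for the double sum in (\ref{eq:move}), and we need only examine the other terms.

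\emph{Changing a height.} Replace $Y_a$ by $Y_a'=Y_a\pm\delta Y$, and let $\tilde f_a$ be the new $f_a$. We use Lemmas \ref{lem:coupling}(c) and \ref{lem:outer}. The function $f_a$ varies by a bounded factor on any window, and $\sum_{j\in\ZZ}f_a(j-s_a)(\Phi_j-f_a(j-s_a))=O(Y/L^2)=O(\eps^4)$. Hence
\[
\Delta\C=-\chi\int(\tilde f_a-f_a)f_a\,\dd x+O(\eta\eps^2)
=\frac{\pi\chi}{Y_a^2}(Y_a'-Y_a)+O(\delta^2\eps^2),
\]
because $\int\tilde f_af_a\,\dd x=4\pi/(Y_a+Y_a')$. Adding the change in $\nu/Y_a$, and $\tau\Delta U=O(\eps^4)$, gives (\ref{eq:move}).

\emph{Moving a block.} Let $l$ be an even integer within 1 of $\delta L$. Cut $l$ consecutive entries $v_j$ out of the middle of one cell and insert them in the middle of another. The intervening $s_a$ shift along with the sites, and every site outside the block keeps its parity. The value of $U$ is unchanged.

To estimate $\Delta E$, compare both sequences with the shorter one from which the block is absent. The linear terms of $E$ cancel, so we may subtract from each pair term its Taylor polynomial of degree 1 in $(\bar p,w,w')$. The remainder is $O(\|v\|^2/m^2)$; its derivatives in $m$ and $\bar p$ are $O(\|v\|^2/m^3)$ and $O(\|v\|/m^2)$. Inserting $k$ periodic copies of the block between the two sites changes it by $O(k\|v\|^2m^{-2}\min(1,l/m))$, and for given $m$ the numbers $k$ add up to $m$ over a period. Further, at most $2\min(m,l)$ pairs at distance $m$ join the block to a site outside it. So, wherever the block is inserted, $E$ increases by the terms internal to the block, up to $O(\|v\|^2\log l)$. By Lemma \ref{lem:outer},
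\[
\Delta E=O(\eta\eps^2|\log\eps|)=O(\delta^2\eps^2).
\]

The same reasoning applies to $\C$ minus its value at $v=0$, a value which the move does not alter. Now a term at distance $m$ is $O(\|v\|Y/m^2)$, only terms with $m\geqslant L/4$ are affected, and the inner vortices are spaced about $L$ apart. Hence $\Delta\C=O(\|v\|Yl/L^2)=O(\delta^2\eps^2)$. Finally set $w=0$ at a site next to each of the two new midpoints. This restores the sign constraints at a cost $O(\eta\eps^2)$, and (\ref{eq:move}) follows.

\emph{Convexity.} Let $\lambda$ be the least of the derivatives of $W$ with respect to the second component of $u_a$, among the cells that can receive a block without $u_a$ leaving $Q$. Such cells exist, since the mean length of a cell is $L$. No admissible move lowers $\E$ by more than $\eps^{10}$, so (\ref{eq:move}) implies
\begin{equation}\label{eq:KKT}
\bigl(\partial W/\partial u_a-(0,\lambda)\bigr)\cdot(u_a-u^*)\leqslant C\delta\qquad\text{for all $a$ and all $u^*\in Q$.}
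\end{equation}
Indeed, in each component either $u_a$ is within $2\delta$ of $u^*$, or a move towards $u^*$ is admissible.

Since $2Y^3/L^2=3\nu'/\pi^2$, the derivatives of $W$ with respect to the heights vanish at $u=0$. Thus
\[
\partial W/\partial u_a=(0,\lambda_0)+(Gu)_a+O(\delta_1^2),
\]
where $\lambda_0$ is a constant and the Hessian $G$ at $u=0$ is a convolution with $|G_m|\leqslant C/(1+m^2)$. Each term of $W$ is convex in the variables $\log Y_a$ and $s_{a+1}-s_a$, being the exponential of a convex function. The terms $\nu'/Y_a$ and those with $b=a+1$ are together uniformly convex. Hence $G\geqslant c$.

Let $G_*=\sum_mG_m$, let $u^*$ minimize $\frac12u\cdot G_*u+(0,\lambda_0-\lambda)\cdot u$ over $Q$, and put $z_a=u_a-u^*$. Subtracting the optimality condition for $u^*$ from (\ref{eq:KKT}) gives
\[
z_a\cdot(Gz)_a\leqslant C(\delta_1^3+\delta)\qquad\text{for every $a$.}
\]
Let $\NN$ be the maximum of $\sum|z_a|^2$ over intervals of length $K$. Let $\psi$ equal 1 on a maximizing interval and fall linearly to 0 in $K$ steps on each side. Then
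\begin{align*}
c\NN\leqslant\langle\psi z,G\psi z\rangle
&=\sum_a\psi_a^2\,z_a\cdot(Gz)_a-\frac12\sum_a\sum_{b\in\ZZ}(\psi_a-\psi_b)^2z_a\cdot G_{a-b}z_b\\
&\leqslant CK(\delta_1^3+\delta)+C\NN/K .
\end{align*}
Fixing $K$ large gives $\|z\|^2\leqslant C(\delta_1^3+\delta)$.

The second components of the $u_a$ have mean zero, so that of $u^*$ is at most $\|z\|$ in absolute value. By optimality, the first component of $u^*$ is the projection onto $[-\delta_1,\delta_1]$ of a fixed multiple of the second. Therefore $|u_a|\leqslant C(\delta_1^3+\delta)^{1/2}$. This is at most $\delta_1/2$ if first $\delta_1$ and then $\eps$ are chosen small.
\end{proof}

\begin{remark}
Four lengths are separated in this construction: the spacing $1$ of the outer ring, the healing length of its zigzag (about $\sqrt Y$), the range $Y$ of an inner vortex, and the spacing $Y^{3/2}$ of the inner ring. One cell of about $Y^{3/2}$ vortices stores one sign. The constant $c_0$ is accordingly small, and we have not tried to optimize it.
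\end{remark}

\section{What remains open}

\paragraph{Other geometries}
The proof uses negative curvature twice. It allows a long ring to be stable at all, and it makes the interaction (\ref{eq:g}) decay like $x^{-2}$ along the ring, so that cutting and pasting are cheap. For the Hamiltonian with background vorticity studied in \cite{MT} the first property holds but the second does not. On the plane and the sphere both fail. Theorem \ref{thm:main} says nothing about these cases.

\paragraph{Isolation}
Theorem \ref{thm:main} gives Lyapunov stability of the sets $S_\sigma$, and spectral stability of each relative equilibrium in them. If $S_\sigma$ is a single orbit of the rotation group, then that relative equilibrium is itself Lyapunov stable modulo rotations. We have not proved that this is so. The obstacle is the motion of the inner ring relative to the outer one, which we expect to cost less than any power of $\eps$.

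\begin{conjecture}
Each of the stable states $S_\sigma$ is a single orbit of the rotation group.
\end{conjecture}

\noindent This would follow from the finiteness, modulo rotations, of the set of relative equilibria with a given angular velocity, which is the analogue here of Smale's sixth problem.

\end{document}
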